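\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\newcommand*{\KK}{\textup{KK}}
\newcommand*{\K}{\textup{K}}
\newcommand*{\FK}{\textup{FK}}
\newcommand*{\Ch}{\textup{Ch}}
\newcommand*{\id}{\textup{id}}
\newcommand*{\kk}{\mathfrak{KK}}
\newcommand*{\NT}{\mathcal{NT}}
\newcommand*{\Boot}{\mathcal{B}}
\newcommand*{\Rep}{\mathcal{R}}
\newcommand*{\Cont}{\mathcal{C}}
\newcommand*{\LC}{\mathbb{LC}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
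\newcommand*{\Cstar}{\texorpdfstring{$C^*$\nobreakdash-}{C*-}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of the Bentmann--K\"ohler theorem]{Universal coefficient theorems over finite spaces:\\ a short proof of the Bentmann--K\"ohler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that filtrated $\K$-theory over a finite $T_0$-space satisfies a universal coefficient theorem, or classifies the bootstrap class, exactly when the space is a disjoint union of accordions. No presentation of the category of natural transformations is needed.
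\end{abstract}
\maketitle

\section{Introduction}

For a \Cstar algebra $A$ in the bootstrap class, Rosenberg and Schochet~\cite{RS} compute $\KK_*(A,B)$ from $\K_*(A)$ and $\K_*(B)$. Their universal coefficient theorem (UCT) lifts isomorphisms in $\K$-theory to $\KK$-equivalences, and this is one half of the classification of simple purely infinite \Cstar algebras. Kirchberg~\cite{Kirchberg} extended the other half to algebras with a prescribed primitive ideal space~$X$, using an equivariant theory $\KK(X)$. One would therefore like a UCT for $\KK(X)$.

For finite~$X$, Meyer and Nest~\cite{MN09,MN12} introduced a bootstrap class $\Boot(X)$ and an invariant $\FK$, filtrated $\K$-theory, whose values are modules over a category $\NT$ of natural transformations. They proved a UCT for totally ordered spaces and disproved it for a space with four points. Bentmann and K\"ohler~\cite{BK} then settled all finite $T_0$-spaces. Their answer is in terms of the Hasse diagram $\Gamma(X)$ of the specialisation order.

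\begin{definition}\label{def:typeA}
A finite $T_0$-space $X$ is of \emph{type}~(A), or an \emph{accordion}, if its points can be numbered $1,\dots,n$ so that the edges of $\Gamma(X)$, with their orientations ignored, are the pairs $\{a,a+1\}$ for $1\le a<n$.
\end{definition}

Cutting this path wherever the orientation changes gives the wedge of totally ordered spaces by which type~(A) is defined in~\cite{BK}. The purpose of this article is a new proof of the main result of that paper.

\begin{theorem}[Bentmann--K\"ohler]\label{thm:main}
For a finite $T_0$-space $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is a disjoint union of spaces of type \textup{(A)}.
\item Any two objects $A,B$ of $\Boot(X)$ with $\FK(A)\cong\FK(B)$ are $\KK(X)$-equivalent.
\item For $A$ in $\Boot(X)$ and every separable \Cstar algebra $B$ over~$X$, there is a natural short exact sequence
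\[
\Ext^1_{\NT}\bigl(\FK(A)[1],\FK(B)\bigr)\into\KK_*(X;A,B)\prto\Hom_{\NT}\bigl(\FK(A),\FK(B)\bigr).
\]
\end{enumerate}
\end{theorem}

To prove (i)$\Rightarrow$(iii), Bentmann and K\"ohler describe $\NT$ by generators and relations for each accordion. They match it with the category of a totally ordered space, whose modules were analysed in~\cite{MN12}. Hashimoto~\cite{Hashimoto} has recently given a conceptual version of this reduction, in $\textup{E}$-theory, by constructing reflection functors; the UCT for totally ordered spaces remains an input. That case has a second proof by Gorenstein homological algebra~\cite{DSS}. For (ii)$\Rightarrow$(i), the only proof we know is the one in~\cite{BK}. It rests on computations in $\NT$ for five spaces with four points and for an infinite family of circles, and then transports the resulting counterexamples to other spaces.

We compute no composition in $\NT$, compare no two spaces, and do not assume the totally ordered case. From \cite{MN09,MN12} we take only foundations that hold for every finite space. They are stated in \S\ref{sec:FK}.

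The positive direction (\S\ref{sec:positive}) starts from the observation that every initial segment of an accordion is open or closed. Going up through the open segments and down through the closed ones gives a single sequence of $^*$-homomorphisms whose relative $\K$-groups are all the groups in $\FK(A)$. If these groups are free, then the $\K$-theory of the sequence splits into intervals, and this splitting lifts to~$A$.

For the negative direction (\S\S\ref{sec:counter}--\ref{sec:complete}), a counting argument produces a counterexample from any finite object that is not rationally a retract of a free one. Such objects are easy to find using representations of the poset~$X$ over~$\Q$.

Several ideas are borrowed. Meyer and Nest~\cite{MN12} obtain resolutions of length one by first treating modules with free entries, and they obtain counterexamples by introducing finite coefficients. We follow both strategies, as does~\cite{BK}. The sequence of segments is modelled on extended persistence~\cite{CEH} and its relation to zigzag persistence~\cite{CdSM}. For groups of finite rank, Lemma~\ref{lem:intervals} is due to Luo and Henselman-Petrusek~\cite{LHP}. The counting argument is in the spirit of Miyata's splitting theorem~\cite{Miyata}. Representations of~$X$ serve as invariants on $\kk(X)$ in~\cite{BM}, and the two particular representations in \S\ref{sec:complete} are familiar from Gabriel's theorem~\cite{Gabriel}.

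\section{\Cstar algebras over topological spaces}

\subsection{Basic notions}
Let $X$ be a finite $T_0$-space. A \emph{\Cstar algebra over~$X$} is a \Cstar algebra $A$ with a continuous map $\Prim(A)\to X$. Open sets $U\subseteq X$ then determine ideals $A(U)$, and morphisms are required to respect these ideals. A locally closed set $Y=U\setminus U'$, with $U'\subseteq U$ open, determines the subquotient $A(Y)\defeq A(U)/A(U')$. For a relatively open subset $Y'\subseteq Y$, there is a natural extension
\begin{equation}\label{eq:ext}
A(Y')\into A(Y)\prto A(Y\setminus Y').
\end{equation}
Let $\LC(X)^*$ be the set of non-empty, connected, locally closed subsets. Each $A(Y)$ is the direct sum of the algebras attached to the components of~$Y$.

\subsection{The specialisation order}
Write $x\preceq y$ if $x\in\overline{\{y\}}$. The open, closed and locally closed subsets are, respectively, the upward closed, downward closed and convex ones. The smallest neighbourhood of~$x$ is $U_x\defeq\{y\mid x\preceq y\}$. The graph $\Gamma(X)$ has an edge $y\to x$ whenever $x\prec y$ and no point lies strictly between them. A locally closed subset is connected if and only if it spans a connected subgraph.

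Let $P_x$ be the algebra over~$X$ with $P_x(Y)=\C$ for $x\in Y$ and $P_x(Y)=0$ otherwise. It is called $i_x\C$ in~\cite{MN09}. For $x\preceq y$, the identity of~$\C$ is a morphism $\iota_{xy}\colon P_x\to P_y$.

\section{Filtrated K-theory}\label{sec:FK}

\subsection{Equivariant KK-theory}
The separable \Cstar algebras over~$X$, with the groups $\KK_0(X;A,B)$ as morphisms, form a triangulated category $\kk(X)$ with countable direct sums~\cite[\S3]{MN09}. Its suspension $\Sigma$ satisfies $\Sigma^2\cong\id$. In an exact triangle $\Sigma C\to A\to B\to C$, we call $A$ the \emph{fibre} of $B\to C$. By~\cite[\S3]{MN09}, there is a natural isomorphism
\begin{equation}\label{eq:Px}
\KK_*(X;P_x,A)\cong\K_*\bigl(A(U_x)\bigr),
\end{equation}
which sends a $^*$-homomorphism to the class of its value at~$1$. The \emph{bootstrap class} $\Boot(X)$ is the localising subcategory generated by the objects~$P_x$.

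\subsection{The invariant}
We recall the definitions of~\cite[\S2]{MN12}. For locally closed~$Y$, the functor $\FK_Y(A)\defeq\K_*(A(Y))$ on $\kk(X)$ is homological and preserves countable direct sums. The six-term sequence of~\eqref{eq:ext} is natural on $\kk(X)$. The $\Z/2$-graded category $\NT$ has the locally closed sets as objects and all natural transformations $\FK_Y\Rightarrow\FK_Z$ as morphisms $Y\to Z$. \emph{Filtrated $\K$-theory} is the family $\FK(A)\defeq(\FK_Y(A))_Y$, regarded as a countable graded $\NT$-module. We call it \emph{entry-free} if all $\FK_Y(A)$ are free Abelian groups.

\begin{theorem}[{\cite[Theorem~4.17]{MN09}}]\label{thm:boot}
An object $A$ of $\kk(X)$ lies in $\Boot(X)$ if and only if $\KK_*(X;A,B)=0$ for all $B$ with $\FK(B)=0$.
\end{theorem}

In particular, a morphism in $\Boot(X)$ that induces an isomorphism on $\FK$ is invertible, because its fibre $C$ satisfies $\KK_*(X;C,C)=0$.

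\subsection{The representability theorem}
Let $\Ch(X)$ be the geometric realisation of the simplicial complex of chains in~$X$. Define $m,M\colon\Ch(X)\to X$ by sending the open simplex of a chain to its least and its greatest element, respectively. If $U$ is open, then $m^{-1}(U)$ is closed and $M^{-1}(U)$ is open. For locally closed $Y$ and~$Z$, put
\[
S(Y,Z)\defeq m^{-1}(Y)\cap M^{-1}(Z),\qquad \Rep_Y(Z)\defeq\Cont_0\bigl(S(Y,Z)\bigr).
\]
Thus $\Rep_Y$ is $\Cont_0(m^{-1}(Y))$, made into an algebra over~$X$ by~$M$.

\begin{theorem}[{\cite[Theorem~2.5]{MN12}}]\label{thm:rep}
For each locally closed $Y\subseteq X$, there is an isomorphism $\KK_*(X;\Rep_Y,A)\cong\FK_Y(A)$, natural for $A$ in $\kk(X)$.
\end{theorem}

Hence $\Rep_Y$ lies in $\Boot(X)$ by Theorem~\ref{thm:boot}, and $P_x\cong\Rep_{U_x}$ by~\eqref{eq:Px}.

\section{The UCT criterion}

\begin{definition}
An object of $\kk(X)$ is \emph{free} if it is isomorphic to a countable direct sum of objects $\Rep_Y$ and $\Sigma\Rep_Y$ with $Y\in\LC(X)^*$. It is free \emph{of finite rank} if the sum can be chosen finite.
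\end{definition}

By Theorem~\ref{thm:rep} and the Yoneda Lemma, $\FK(\Rep_Y)$ is the representable module $\NT_*(Y,-)$. For free~$F$, it follows that $\FK(F)$ is projective and that $\FK$ induces an isomorphism
\begin{equation}\label{eq:yoneda}
\KK_*(X;F,B)\cong\Hom_\NT\bigl(\FK(F),\FK(B)\bigr).
\end{equation}
Every object $A$ has a \emph{free cover}: a morphism $\pi\colon F\to A$ with $F$ free and $\FK(\pi)$ surjective. To get one, choose homogeneous generators of the groups $\FK_Y(A)$ for $Y\in\LC(X)^*$ and apply Theorem~\ref{thm:rep}. If these groups are finitely generated, then $F$ can be taken of finite rank.

The next two arguments are standard; compare~\cite[\S4]{MN12}.

\begin{proposition}\label{pro:criterion}
Suppose that an object $A$ of $\Boot(X)$ is free if and only if $\FK(A)$ is entry-free. Then statement~\textup{(iii)} of Theorem~\textup{\ref{thm:main}} holds.
\end{proposition}

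\begin{proof}
Given $A$ in $\Boot(X)$, complete a free cover to an exact triangle
\[
\Sigma A\to F_1\xrightarrow{d}F_0\xrightarrow{\pi}A.
\]
Then $\FK(F_1)\into\FK(F_0)\prto\FK(A)$ is exact. Subgroups of free Abelian groups are free, so $\FK(F_1)$ is entry-free and $F_1$ is free. We thus have a projective resolution of $\FK(A)$ of length one. By~\eqref{eq:yoneda}, the kernel and cokernel of
\[
d^*\colon\KK_*(X;F_0,B)\to\KK_*(X;F_1,B)
\]
are $\Hom_\NT(\FK(A),\FK(B))$ and $\Ext^1_\NT(\FK(A),\FK(B))$. The long exact sequence of the triangle now gives the sequence in~(iii), with quotient map induced by~$\FK$.

Naturality in~$B$ is clear. A morphism $f\colon A\to A'$ lifts to the free covers by projectivity and~\eqref{eq:yoneda}. The lift extends to a morphism of triangles, which induces a map of resolutions over $\FK(f)$. This proves naturality in~$A$.
\end{proof}

\begin{lemma}\label{lem:lift}
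In Theorem~\textup{\ref{thm:main}}, statement~\textup{(iii)} implies statement~\textup{(ii)}.
\end{lemma}

\begin{proof}
Let $\gamma$ be the natural quotient map in~(iii). Given $A,B$ in $\Boot(X)$, choose $f\in\KK_0(X;A,B)$ such that $\gamma(f)$ is an isomorphism. By naturality,
\[
\gamma(f)=\FK(f)\circ\gamma(\id_A)=\gamma(\id_B)\circ\FK(f).
\]
So $\FK(f)$ is bijective, and $f$ is invertible.
\end{proof}

\section{Positive results}\label{sec:positive}

In this section $X=\{1,\dots,n\}$ is of type~(A), numbered as in Definition~\ref{def:typeA}. The elements of $\LC(X)^*$ are the \emph{intervals} $\{a,\dots,b\}$ with $a\le b$. We shall verify the hypothesis of Proposition~\ref{pro:criterion}.

\subsection{Sequences of Abelian groups}
By a \emph{sequence} we mean a diagram of Abelian groups
\[
V_1\to V_2\to\dots\to V_n\to V_{n+1}=0,
\]
with no condition on the composites. For $i\le j\le n+1$, let $\Z[i,j)$ be the sequence with $\Z$ in the positions $i\le k<j$, identity maps between these, and $0$ elsewhere. For $i<j$, we call it an \emph{interval sequence}; its \emph{generator} is the element $1$ in position~$i$. A morphism $\Z[i,j)\to V$ amounts to an element of $\ker(V_i\to V_j)$.

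\begin{lemma}\label{lem:intervals}
If all $V_j$ and all cokernels of the maps $V_i\to V_j$ are free, then $V$ is a direct sum of interval sequences.
\end{lemma}

\begin{proof}
We use induction on the number of non-zero terms. Let $V_s$ be the first of them. Define $W\subseteq V$ by $W_j\defeq\im(V_s\to V_j)$ for $j\ge s$ and $W_j\defeq0$ for $j<s$. From position~$s$ on, $W$ consists of surjections between free groups. These split and have free kernels, so $W$ is a direct sum of sequences $\Z[s,j)$.

The terms of $V/W$ are free by assumption, and fewer of them are non-zero. For $s\le i<j$, the cokernel of $V_i/W_i\to V_j/W_j$ is that of $V_i\to V_j$. By induction, $V/W$ is a direct sum of sequences $\Z[i,j)$ with $i>s$.

Lift the generator of such a summand to $v\in V_i$. Its image in $V_j$ lies in~$W_j$. Since $W_i\to W_j$ is onto, we can subtract an element of $W_i$ from~$v$ to make this image zero. The corrected lifts define a section of $V\to V/W$.
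\end{proof}

\subsection{Unfolding the accordion}
For $1\le a<n$, the initial segment $\{1,\dots,a\}$ is open if $a+1\prec a$ and closed if $a\prec a+1$. List the non-empty open initial segments in increasing order, followed by the proper closed ones in decreasing order:
\[
L_1\subsetneq\dots\subsetneq L_r=X\supsetneq L_{r+1}\supsetneq\dots\supsetneq L_{n+1}=\emptyset.
\]
Each of the $n+1$ initial segments occurs once. So the intervals are precisely the symmetric differences $Y_{ij}\defeq L_i\mathbin{\triangle}L_j$ with $i<j$. For $i<j$, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L_i\subsetneq L_j$ and $L_i$ is open;
\item $L_j\subsetneq L_i$ and $L_j$ is closed.
\end{enumerate}
An algebra $A$ over~$X$ gives $^*$-homomorphisms
\[
A(L_1)\into\dots\into A(L_r)\prto A(L_{r+1})\prto\dots\prto A(L_{n+1})=0.
\]
Let $V(A)$ be the resulting graded sequence, with $V_k(A)\defeq\K_*(A(L_k))$. In case~(a), the composite $A(L_i)\to A(L_j)$ is the inclusion of an ideal with quotient $A(Y_{ij})$. In case~(b), it is a surjection with kernel $A(Y_{ij})$. In both cases we get a natural long exact sequence
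\begin{equation}\label{eq:les}
\dots\to\FK_{Y_{ij}}(A)\xrightarrow{\eta}V_i(A)\to V_j(A)\to\FK_{Y_{ij}}(A)\to\dotsb,
\end{equation}
in which $\eta$ is odd in case~(a) and even in case~(b).

\begin{lemma}\label{lem:VR}
For $i<j$, the sequence $V(\Rep_{Y_{ij}})$ is concentrated in one degree and is isomorphic to $\Z[i,j)$.
\end{lemma}

\begin{proof}
For an interval~$I$, the space $\Ch(I)$ is a string of simplices in which consecutive members share one vertex. Hence it is contractible.

We first compute $V(\Rep_{L_i})$. If $L$ is open, a chain has its least element in~$L$ exactly when it is contained in~$L$, and its greatest element in~$L$ exactly when it meets~$L$. If $L$ is closed, these two descriptions are interchanged. For $i,k\le n$, this gives
\[
S(L_i,L_k)=
\begin{cases}
\Ch(L_i\cap L_k)&\text{if }i\le k,\\
\Ch(L_i)\setminus\Ch(L_i\setminus L_k)&\text{if }k<i\le r,\\
\Ch(X)\setminus\Ch\bigl(X\setminus(L_i\cap L_k)\bigr)&\text{if }k\le r<i,\\
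\Ch(L_k)\setminus\Ch(L_k\setminus L_i)&\text{if }r<k<i.
\end{cases}
\]
Every set to which $\Ch$ is applied here is an interval. So $V_k(\Rep_{L_i})=0$ for $k<i$, while for $i\le k\le n$ it is a copy of~$\Z$ generated by the class of the unit.

The maps $\Rep_{L_i}(L_k)\to\Rep_{L_i}(L_{k+1})$ are restrictions to closed subsets or extensions by zero from open subsets. Between non-empty, compact, connected spaces, maps of either kind are unital. Thus $V(\Rep_{L_i})=\Z[i,n+1)$ in even degree. This also holds for $i=n+1$, when both sides vanish.

Now let $i<j$. In cases (a) and~(b), respectively, there are extensions of algebras over~$X$
\[
\Rep_{Y_{ij}}\into\Rep_{L_j}\prto\Rep_{L_i},\qquad
\Rep_{L_j}\into\Rep_{L_i}\prto\Rep_{Y_{ij}}.
\]
For $j\le k\le n$, the map $\Rep_{L_j}(L_k)\to\Rep_{L_i}(L_k)$ is unital, for the same reason as before. So $V(\Rep_{L_j})\to V(\Rep_{L_i})$ is the inclusion $\Z[j,n+1)\subseteq\Z[i,n+1)$. The six-term sequences identify $V(\Rep_{Y_{ij}})$, up to a degree shift, with its cokernel $\Z[i,j)$.
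\end{proof}

\begin{proposition}\label{pro:positive}
Let $X$ be of type~\textup{(A)}. An object $A$ of $\Boot(X)$ is free if and only if $\FK(A)$ is entry-free.
\end{proposition}

\begin{proof}
All maps in an interval sequence have free kernels and cokernels. By Lemma~\ref{lem:VR} and~\eqref{eq:les}, the modules $\FK(\Rep_Y)$ are therefore entry-free. Hence so is $\FK(A)$ for every free~$A$.

Conversely, let $\FK(A)$ be entry-free. The cokernel of $V_i(A)\to V_j(A)$ embeds in $\FK_{Y_{ij}}(A)$ by~\eqref{eq:les}, so it is free. Apply Lemma~\ref{lem:intervals} in each degree to write $V(A)$ as a countable direct sum of homogeneous interval sequences.

Consider a summand $\Z[i,j)$ with generator $v\in V_i(A)$. As $v$ vanishes in $V_j(A)$, we have $v=\eta(w)$ for a homogeneous $w\in\FK_{Y_{ij}}(A)$. By Theorem~\ref{thm:rep}, we can write $w=f_*(u)$ with $f\colon R\to A$ and $u\in\FK_{Y_{ij}}(R)$, where $R$ is $\Rep_{Y_{ij}}$ or its suspension. Then
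\[
v=f_*\bigl(\eta(u)\bigr).
\]
Since $v$ belongs to a basis of $V_i(A)$, the element $\eta(u)$ must generate $V_i(R)\cong\Z$. By Lemma~\ref{lem:VR}, $V(f)$ thus maps $V(R)\cong\Z[i,j)$ isomorphically onto the given summand.

The morphisms $f$ for all summands combine to a morphism $F\to A$, with $F$ free, that induces an isomorphism on~$V$. By~\eqref{eq:les} and the Five Lemma, it induces an isomorphism on~$\FK$. Hence $A\cong F$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Let $X$ again be any finite $T_0$-space. Call an object \emph{finite} if it lies in the triangulated subcategory generated by the~$\Rep_Y$. Finite objects belong to $\Boot(X)$. The groups $\KK_*(X;\Rep_Z,\Rep_Y)\cong\K^*(S(Y,Z))$ are finitely generated, because $S(Y,Z)$ is made up of finitely many open simplices. By exactness, $\KK_*(X;T,T')$ is finitely generated for all finite $T$ and~$T'$. In particular, so is each $\FK_Y(T)$.

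\begin{definition}
A finite object $T$ is \emph{exotic} if there is no integer $N\ge1$ for which $N\cdot\id_T$ factors through a free object of finite rank.
\end{definition}

\subsection{The counting argument}

\begin{proposition}\label{pro:count}
If an exotic object exists, then there are finite objects $B_0$ and~$B_1$ with $\FK(B_0)\cong\FK(B_1)$ that are not $\KK(X)$-equivalent.
\end{proposition}

\begin{proof}
Let $T$ be exotic. Choose a free cover $\pi\colon F\to T$ of finite rank and an exact triangle
\[
\Sigma D\to F\xrightarrow{\pi}T\xrightarrow{\omega}D.
\]
No $N\cdot\id_T$ with $N\ge1$ factors through~$\pi$, so $\omega$ has infinite order in the finitely generated group $\KK_0(X;T,D)$. We may therefore choose a prime $p$ such that $\omega$ is not divisible by~$p$ and $\FK(T)$ has no $p$-torsion. Form an exact triangle
\[
\Sigma T\to T_p\xrightarrow{\beta}T\xrightarrow{p}T.
\]
Then $\FK(\beta)=0$, because $p$ acts injectively on $\FK(T)$. On the other hand, $\omega\beta\ne0$, because $\omega$ is not divisible by~$p$. So $\beta$ does not factor through~$\pi$.

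Let $B_0$ and $B_1$ be the fibres of
\[
f_0\defeq(\pi,0),\quad f_1\defeq(\pi,\beta)\colon F\oplus T_p\to T.
\]
These two morphisms induce the same surjection on~$\FK$. Hence $\FK(B_0)$ and $\FK(B_1)$ are both isomorphic to its kernel.

To distinguish $B_0$ from~$B_1$, put $h(G)\defeq\KK_*(X;T_p,G)$. For a finite object~$G$, this is a finite group, since it is an extension of the kernel by the cokernel of multiplication by~$p$ on $\KK_*(X;T,G)$. The long exact sequence for $B_k$ gives
\[
\lvert h(B_k)\rvert=\lvert\ker h(f_k)\rvert\cdot\lvert\coker h(f_k)\rvert
=\frac{\lvert h(F\oplus T_p)\rvert\cdot\lvert h(T)\rvert}{\lvert\im h(f_k)\rvert^2}.
\]
The image of $h(f_1)$ contains both $\im h(f_0)=\im h(\pi)$ and the element $\beta\notin\im h(\pi)$. Thus $\lvert h(B_1)\rvert<\lvert h(B_0)\rvert$.
\end{proof}

\subsection{Exotic objects from representations}
A \emph{representation} of~$X$ is a functor $E$ from $(X,\preceq)$ to finite-dimensional $\Q$-vector spaces. For locally closed~$Y$, let $\Q_Y$ be the representation with $\Q$ at the points of~$Y$, identity maps between them, and $0$ elsewhere. If $Y\in\LC(X)^*$, then $\End(\Q_Y)=\Q$.

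For a finite object~$T$, define a graded representation by
\[
H_*(T)(x)\defeq\KK_*(X;T,P_x)\otimes\Q,
\]
with structure maps induced by the~$\iota_{xy}$. This is a cohomological functor of~$T$. Theorem~\ref{thm:rep} gives $H_*(\Rep_Y)(x)=\K_*(P_x(Y))\otimes\Q$, so that
\begin{equation}\label{eq:HR}
H_0(\Rep_Y)\cong\Q_Y,\qquad H_1(\Rep_Y)=0.
\end{equation}
Likewise, by~\eqref{eq:Px}, $H_*(P_x)=\Q_{U_x}$ in even degree, and $H_0(\iota_{xy})$ is the inclusion $\Q_{U_y}\subseteq\Q_{U_x}$. If $T$ is the fibre of a morphism $g\colon P\to P'$ between finite sums of objects~$P_x$, we therefore have an exact sequence
\begin{equation}\label{eq:HT}
0\to H_1(T)\to H_0(P')\xrightarrow{H_0(g)}H_0(P)\to H_0(T)\to0.
\end{equation}

\begin{lemma}\label{lem:brick}
Suppose that $X$ has a representation $E$ with $\End(E)=\Q$ that is not isomorphic to any $\Q_Y$. Then there is an exotic object.
\end{lemma}

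\begin{proof}
As $\Hom(\Q_{U_x},E')=E'(x)$ for every representation~$E'$, there is a finite presentation
\[
\bigoplus_t\Q_{U_{y_t}}\to\bigoplus_s\Q_{U_{x_s}}\to E\to0.
\]
The first map is given by a rational matrix $(c_{st})$ with $c_{st}=0$ unless $x_s\preceq y_t$. After scaling, the $c_{st}$ are integers. Let $T$ be the fibre of
\[
(c_{st}\,\iota_{x_sy_t})\colon\bigoplus_sP_{x_s}\to\bigoplus_tP_{y_t}.
\]
Then $H_0(T)\cong E$ by~\eqref{eq:HT}.

Assume that $T$ is not exotic. By~\eqref{eq:HR}, $\id_E$ is then a finite sum of composites $E\to\Q_Y\to E$ with $Y\in\LC(X)^*$. One of these is non-zero, hence invertible. So $E$ is a non-zero direct summand of the indecomposable representation~$\Q_Y$. This forces $E\cong\Q_Y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:diamond}
Suppose that $w\prec a\prec z$ and $w\prec b\prec z$ with $a$ and $b$ incomparable. Then there is an exotic object.
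\end{lemma}

\begin{proof}
Let $T$ be the fibre of $(\iota_{wa},\iota_{wb})\colon P_w\to P_a\oplus P_b$. By~\eqref{eq:HT}, $H_1(T)$ and $H_0(T)$ are the kernel and cokernel of $\Q_{U_a}\oplus\Q_{U_b}\to\Q_{U_w}$. Hence
\[
H_*(T)(a)=H_*(T)(b)=0,\qquad H_0(T)(w)\cong\Q,\qquad H_1(T)(z)\cong\Q.
\]
Applying $\KK_*(X;T,-)\otimes\Q$ to the triangle that defines~$T$ gives
\[
\KK_0(X;T,T)\otimes\Q\cong H_0(T)(w)\cong\Q.
\]
So each endomorphism of~$T$ acts by one and the same scalar on $H_0(T)$ and $H_1(T)$.

Assume that $N\cdot\id_T=\pi\sigma$ with $N\ge1$, $\sigma\colon T\to F$, $\pi\colon F\to T$ and $F$ free of finite rank. Let $e\colon F\to F$ be the identity on the summands $\Rep_Y$ and zero on the summands $\Sigma\Rep_Y$. By~\eqref{eq:HR}, $\pi e\sigma$ acts by $N$ on $H_0(T)$ and by $0$ on $H_1(T)$. As both are non-zero, this is a contradiction.
\end{proof}

\section{The complete description}\label{sec:complete}

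\begin{proposition}\label{pro:graph}
If there is no exotic object, then $X$ is a disjoint union of spaces of type~\textup{(A)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:diamond}, the points between any two given points form a chain. So $\Gamma(X)$ has at most one directed path from one vertex to another. Consequently, any choice of finite-dimensional spaces $E(x)$, with a linear map $E(x)\to E(y)$ for each edge $y\to x$, defines a representation. In the two constructions below, all spaces and maps not mentioned are zero.

Suppose that a vertex $c$ has three distinct neighbours $y_1,y_2,y_3$. Choose distinct lines $\ell_1,\ell_2,\ell_3$ in $E(c)\defeq\Q^2$. If $y_k\prec c$, put $E(y_k)\defeq\ell_k$ and use the inclusion. If $c\prec y_k$, put $E(y_k)\defeq\Q^2/\ell_k$ and use the projection. An endomorphism of~$E$ is determined by its component at~$c$. This component preserves three lines and is therefore a scalar. Since $\dim E(c)=2$, we contradict Lemma~\ref{lem:brick}.

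Suppose that $\Gamma(X)$ contains an undirected cycle. Place $\Q$ at each of its vertices, multiplication by~$2$ on one of its edges, and the identity on its other edges. Then $\End(E)=\Q$. An isomorphism $E\to\Q_Y$ would consist of non-zero scalars at these vertices. The identity edges would force them all to be equal, whereas the remaining edge would force two of them to differ by a factor~$2$. Again we contradict Lemma~\ref{lem:brick}.

Thus the undirected graph underlying $\Gamma(X)$ is a forest with all degrees at most~$2$. It is therefore a disjoint union of paths.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The categories $\kk(X)$ and $\Boot(X)$, the category of $\NT$-modules and the functor $\FK$ all split as products over the components of~$X$. For (i)$\Rightarrow$(iii), we may thus assume that $X$ is of type~(A), and then Propositions~\ref{pro:positive} and~\ref{pro:criterion} apply. The implication (iii)$\Rightarrow$(ii) is Lemma~\ref{lem:lift}. Finally, if (ii) holds, then there is no exotic object by Proposition~\ref{pro:count}, and (i) follows from Proposition~\ref{pro:graph}.
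\end{proof}

\begin{remark}
The proof also gives the dichotomy in the last section of~\cite{BK}. If (i) holds, then $\FK(A)$ has a projective resolution of length one for every $A$ in $\Boot(X)$. If (i) fails, then (ii) fails, and it does so already for two finite objects.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK}
R.~Bentmann and M.~K\"ohler, \emph{Universal coefficient theorems for $C^*$-algebras over finite topological spaces}, arXiv:1101.5702 (2011).

\bibitem{BM}
R.~Bentmann and R.~Meyer, \emph{A more general method to classify up to equivariant KK-equivalence}, Doc. Math. \textbf{22} (2017), 423--454.

\bibitem{CdSM}
G.~Carlsson, V.~de~Silva and D.~Morozov, \emph{Zigzag persistent homology and real-valued functions}, Proc. 25th Annual Symposium on Computational Geometry, ACM, 2009, 247--256.

\bibitem{CEH}
D.~Cohen-Steiner, H.~Edelsbrunner and J.~Harer, \emph{Extending persistence using Poincar\'e and Lefschetz duality}, Found. Comput. Math. \textbf{9} (2009), 79--103.

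\bibitem{DSS}
I.~Dell'Ambrogio, G.~Stevenson and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Gorenstein homological algebra and universal coefficient theorems}, Math. Z. \textbf{287} (2017), 1109--1155.

\bibitem{Gabriel}
P.~Gabriel, \emph{Unzerlegbare Darstellungen~I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem{Hashimoto}
N.~Hashimoto, \emph{Equivalence of categories of bivariant K-theory for $C^*$-algebras over topological spaces via reflection functors}, arXiv:2608.22317 (2026).

\bibitem{Kirchberg}
E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, $C^*$-algebras (M\"unster, 1999), Springer, 2000, 92--141.

\bibitem{LHP}
J.~Luo and G.~Henselman-Petrusek, \emph{Interval decomposition of persistence modules over a principal ideal domain}, arXiv:2310.07971 (2023).

\bibitem{MN09}
R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009), 215--252.

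\bibitem{MN12}
R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces: filtrated K-theory}, Canad. J. Math. \textbf{64} (2012), 368--408.

\bibitem{Miyata}
T.~Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ. \textbf{7} (1967), 65--69.

\bibitem{RS}
J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\end{thebibliography}

\end{document}
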